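\documentclass{amsart}
\usepackage{amsmath,amssymb,microtype}

\newtheorem{lemma}{Lemma}
\newtheorem{thm}[lemma]{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\DD}{\mathfrak{D}}

\begin{document}

\title[CM Points of Odd Degree on Atkin-Lehner Twists]{CM Points of Odd Degree and the
Hasse Principle for Atkin-Lehner Twists of Shimura Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Clark and Stankewicz proved that if $X^D/w_D$ has genus at least $2$, then many quadratic
twists of the Shimura curve $X^D$ by $w_D$ violate the Hasse Principle over $\Q$. We give a
short proof. One explicit CM point supplies local points at every place that does not split
in the twisting field, so no analysis of special fibers is needed.
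\end{abstract}

\maketitle

\section{Introduction}
\noindent
All curves are smooth, projective and geometrically integral. A curve over $\Q$
\textbf{violates the Hasse Principle} if it has points over $\R$ and over every $\Q_p$ but
none over $\Q$.

Fix an indefinite quaternion division algebra $B_{/\Q}$. Its discriminant $D>1$ is a product
of an even number of distinct primes. Write $X^D_{/\Q}$ for its Shimura curve and $w_D$ for
the main Atkin-Lehner involution. For a squarefree integer $d$, let $Y_d$ be the
\textbf{quadratic twist} of $X^D$ by $w_D$ and $\Q(\sqrt d)/\Q$. Thus $Y_d\cong X^D$ over any
field containing $\Q(\sqrt d)$, while if $k\supset\Q$ is a field and $k(\sqrt d)/k$ is
quadratic, with nontrivial automorphism $\sigma$, then
\begin{equation}\label{TWIST}
Y_d(k)=\{P\in X^D(k(\sqrt d))\mid \sigma(P)=w_D(P)\}.
\end{equation}
Let $\DD_D(x)$ count the squarefree $d$ with $|d|\le x$ for which $Y_d$ violates the Hasse
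Principle. Following \cite{CS}, \textbf{many} twists violate the Hasse Principle if
$\DD_D(x)\gg x/\log^{a}x$ for some $a\ge0$. The purpose of this note is to give a simpler
proof of the following result \cite[Thm.~1]{CS}.

\begin{thm}[Clark-Stankewicz]\label{MAIN}
If $X^D/w_D$ has genus at least $2$, then $Y_{-\ell}$ violates the Hasse Principle for all
$\ell$ in a set of primes of positive density. In particular $\DD_D(x)\gg x/\log x$, so many
quadratic twists of $(X^D,w_D)$ violate the Hasse Principle.
\end{thm}

\noindent
The hypothesis holds for every $D>546$, by the lists of hyperelliptic and bielliptic Shimura
curves in \cite{Ogg} and \cite{Rotger}.

The difficulty in Theorem \ref{MAIN} is to find twists with points everywhere locally. In
\cite{CS} this is done one kind of place at a time. The real place is handled through local
points on $X^D/w_D$ \cite{Clark03}. The inert primes of good reduction, the ramified primes
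and the primes dividing $D$ each require a separate theorem of Stankewicz \cite{Stankewicz}.
Those theorems rest on integral models, superspecial points, simultaneous embeddings into
definite quaternion orders and the \v{C}erednik-Drinfeld uniformization. The outcome is then
fed into a variant of Clark's Twist Anti-Hasse Principle \cite{Clark08}.

We use none of these results. For suitable primes $\ell$ we have
$B\cong\left(\frac{-\ell,\,D}{\Q}\right)$, and this presentation displays a CM point on
$Y_{-\ell}$ defined over a number field of odd degree. That field embeds in $\Q_v$ for every
place $v$ that does not split in $\Q(\sqrt{-\ell})$. We then choose $\ell$ so that the split
primes are all large. Beyond Shimura's basic theorems on the canonical model, we need only
textbook number theory, the Weil bound and Faltings' Theorem.

The closest earlier argument is due to Rotger, Skorobogatov and Yafaev
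\cite[Prop.~4.2]{RSY}. For certain $D=\ell m$ with $\ell$ and $m$ prime, they use a CM point
of odd degree to show that the twist of $X^{\ell m}$ by $w_m$ and $\Q(\sqrt{-\ell})$ has
points over $\R$, $\Q_\ell$ and $\Q_m$. Lemma \ref{EMBED} below is their argument. In their
setting $\ell$ divides $D$, so the twist cannot vary. What we add is that for $w_D$ the
method applies to every $D$, with $\ell$ an auxiliary prime, and that the freedom in $\ell$
disposes of all the remaining places. Lemma \ref{POINT} extends the class number one case
\cite[Prop.~65b)]{Clark03}. The action of complex conjugation on CM points is described in
general in \cite[Appendix]{GR}, following Jordan, and presenting $B$ by means of an auxiliary
prime is a classical device (see e.g.\ \cite{Hashimoto}). The way we apply Faltings' Theorem
is that of \cite{Clark08} and \cite{CS}.

Theorem \ref{MAIN} is proved in $\S2$, and nothing after that section is needed for it. In
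$\S3$ we show that the same two lemmas lead to the order of magnitude of $\DD_D(x)$. Some
by-products are recorded in $\S4$.

\section{The Proof}

\subsection{Preliminaries on Shimura Curves}
Choose a maximal order $\OO\subset B$ and an isomorphism $B\otimes\R\cong M_2(\R)$. Up to
isomorphism, $(X^D,w_D)_{/\Q}$ does not depend on these choices. The group $B^\times$ acts on
$\C\setminus\R$ by linear fractional transformations. Since $\OO$ has units of reduced norm
$-1$, the usual uniformization by the upper half plane can be written
\[ X^D(\C)=\OO^\times\backslash(\C\setminus\R). \]
Let $[z]$ denote the class of $z$. The elements $\mu\in\OO$ of reduced norm $\pm D$ form a
single coset of $\OO^\times$, and $w_D[z]=[\mu z]$ for any one of them.

\begin{thm}[Shimura]\label{SHIMURA}\mbox{}\\
a) Complex conjugation acts on $X^D(\C)$ by $[z]\mapsto[\overline z]$.\\
b) The curve $X^D$ has no real points.\\
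c) Let $K\subset B$ be an imaginary quadratic field whose ring of integers $\Z_K$ lies in
$\OO$, and let $z$ be the fixed point of $K^\times$ in the upper half plane. Then $[z]$ is
rational over the Hilbert class field of $K$.
\end{thm}

\noindent
For a) and b) see \cite{Shimura75} or \cite{Ogg}. (In moduli terms, $[z]$ is the abelian
surface $\C^2/\OO\binom{z}{1}$ with its $\OO$-action. Its complex conjugate is
$\C^2/\OO\binom{\overline z}{1}$, because $\OO$ consists of real matrices.) Part c) belongs
to the defining property of the canonical model \cite[Main Theorem~I]{Shimura67}.

\subsection{A CM Point of Odd Degree}
Call a prime $\ell$ \textbf{admissible} if $\ell\equiv3\pmod4$ and every prime dividing $D$
is inert in $\Q(\sqrt{-\ell})$. Fix an admissible $\ell$. Put $K=\Q(\sqrt{-\ell})$, let
$H\subset\C$ be its Hilbert class field, and put
\[ F=H\cap\R. \]
As $H/\Q$ is Galois, $H=F(\sqrt{-\ell})$ is a quadratic extension of $F$ whose nontrivial
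automorphism is complex conjugation.

\begin{lemma}\label{POINT}
The curve $Y_{-\ell}$ has an $F$-rational point.
\end{lemma}

\begin{proof}
We compute the Hilbert symbols $(-\ell,D)_v$. At $v=\infty$ the symbol is $1$, since $D>0$. A
prime $p\ne\ell$ (including $p=2$) is unramified in $K$, so $(-\ell,D)_p=-1$ iff $p$ is inert
in $K$ and $\operatorname{ord}_p(D)$ is odd, that is, iff $p\mid D$. The number of such $p$
is even, so $(-\ell,D)_\ell=1$ by the product formula. Hence
$B\cong\left(\frac{-\ell,\,D}{\Q}\right)$: it has generators $\alpha,\beta$ with
\[ \alpha^2=-\ell,\qquad \beta^2=D,\qquad \beta\alpha=-\alpha\beta. \]
Identify $K$ with $\Q(\alpha)$. Then $\Z_K\oplus\Z_K\beta$ is an order of $B$, and we take
$\OO$ to be a maximal order containing it. We identify $B\otimes\R$ with $M_2(\R)$ by
\[ \alpha=\begin{pmatrix}0&-\ell\\1&0\end{pmatrix},\qquad
   \beta=\begin{pmatrix}\sqrt D&0\\0&-\sqrt D\end{pmatrix}, \]
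so that $\alpha z=-\ell/z$ and $\beta z=-z$. The point $z_0=\sqrt{-\ell}$ of the upper half
plane is fixed by $\alpha$, hence by $K^\times$. So $P=[z_0]$ lies in $X^D(H)$ by Theorem
\ref{SHIMURA}c). Since $\beta\in\OO$ has reduced norm $-D$, Theorem \ref{SHIMURA}a) gives
\[ w_D(P)=[\beta z_0]=[-z_0]=[\overline{z_0}]=\overline P. \]
By (\ref{TWIST}), $P\in Y_{-\ell}(F)$.
\end{proof}

\begin{lemma}\label{EMBED}
If the prime $p$ does not split in $K$, then $F$ embeds in $\Q_p$.
\end{lemma}

\begin{proof}
The prime of $K$ above $p$ is $(p)$ or $(\sqrt{-\ell})$. It is principal, so it splits
completely in $H$ \cite[Cor.~5.25]{Cox}. Thus each completion of $H$ above $p$ has degree $2$
over $\Q_p$, and each completion of $F$ above $p$ has degree $1$ or $2$. The latter degrees
add up to $[F:\Q]=[H:K]$, the class number of $K$. This is odd by genus theory, since $K$ has
prime discriminant \cite[Prop.~3.11]{Cox}. So one of the degrees is $1$.
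\end{proof}

\subsection{Proof of the Main Theorem}\label{MAINPROOF}
\mbox{}\\
\textbf{Step 1: Local points.} Like any curve over $\Q$, the curve $X^D$ has good reduction at
almost all $p$. By the Weil bound and Hensel's Lemma, it therefore has $\Q_p$-points for all
$p$ outside a finite set $S$ of primes. Enlarge $S$ to contain the primes dividing $2D$. Let
$\mathcal L$ be the set of primes $\ell$ such that
\[ \ell\equiv3\pmod 8\qquad\text{and}\qquad
   \left(\frac{-\ell}{p}\right)=-1\ \text{ for all odd } p\in S. \]
By the Chinese Remainder Theorem and the Prime Number Theorem for arithmetic progressions,
$\mathcal L$ has natural density $2^{-\#S-1}$ in the primes.

Let $\ell\in\mathcal L$. Every prime in $S$ is inert in $K=\Q(\sqrt{-\ell})$, so $\ell$ is
admissible, and $Y_{-\ell}(F)\neq\varnothing$ by Lemma \ref{POINT}. Now:
\begin{itemize}
\item $Y_{-\ell}(\R)\ne\varnothing$, since $F\subset\R$.
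\item If $p$ does not split in $K$, then $Y_{-\ell}(\Q_p)\ne\varnothing$ by Lemma
\ref{EMBED}.
\item If $p$ splits in $K$, then $p\notin S$ and $Y_{-\ell}\cong X^D$ over $\Q_p$, so
$Y_{-\ell}(\Q_p)\ne\varnothing$.
\end{itemize}

\noindent
\textbf{Step 2: Global points.} By Faltings' Theorem \cite{Faltings}, $(X^D/w_D)(\Q)$ is
finite. Let $T\subset X^D(\overline\Q)$ be its preimage, also a finite set. By (\ref{TWIST}),
a rational point of $Y_d$ gives a point $P\in T$ defined over $\Q(\sqrt d)$. Theorem
\ref{SHIMURA}b) shows that $P\notin X^D(\Q)$, so $\Q(P)=\Q(\sqrt d)$ and $P$ determines $d$.
Hence $Y_d(\Q)\neq\varnothing$ for at most $\#T$ squarefree integers $d$.

Therefore $Y_{-\ell}$ violates the Hasse Principle for all but finitely many
$\ell\in\mathcal L$, and $\DD_D(x)\gg x/\log x$. \qed

\section{Analytic Results}
\noindent
Clark and Stankewicz go on to bound $\DD_D(x)$ above and below by $x$ divided by two different
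powers of $\log x$ \cite[Thm.~8]{CS}. Estimates of this kind also require nothing further
about Shimura curves, and the two powers can be made to agree. The local criterion and the
count below have familiar analogues for double covers of $\mathbb P^1$ (see e.g.\
\cite{Sadek}, \cite{Novak}), and our appeal to \cite{Serre} follows \cite{CS}.

Let $\omega(D)$ be the number of primes dividing $D$. Let $\mathcal P$ be the set of primes
$p$ such that $w_D$ fixes a point of $X^D(\Q_p)$.

\begin{thm}\label{ANALYTIC}\mbox{}\\
a) The set $\mathcal P$ has a density $\delta_D$, and $2^{-\omega(D)-1}\le\delta_D<1$.\\
b) If $X^D/w_D$ has genus at least $2$, then $\DD_D(x)\asymp x/\log^{1-\delta_D}x$ as
$x\to\infty$.
\end{thm}

\subsection{A Local Lemma}
Let $g$ be the genus of $X^D$, and fix $\ell_0\in\mathcal L$. Choose a positive integer $N$,
divisible by $8\ell_0$ and by all primes up to $4g^2$, such that $(X^D,w_D)$ extends to a
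smooth projective curve with involution over $\Z[1/N]$ whose fixed scheme $Z$ is finite
\'etale. Any sufficiently divisible $N$ will do.

\begin{lemma}\label{LARGE}
Let $d$ be squarefree and let $p\nmid N$ be prime. Then $Y_d(\Q_p)\neq\varnothing$ iff
$p\nmid d$ or $p\in\mathcal P$.
\end{lemma}

\begin{proof}
If $p\nmid d$, the twist is unramified at $p$, so $Y_d$ has good reduction there. As
$p>4g^2$, the Weil bound and Hensel's Lemma give a $\Q_p$-point. If $p\in\mathcal P$, a fixed
point of $w_D$ in $X^D(\Q_p)$ lies on every twist. Finally, suppose that $p\mid d$ and
$P\in Y_d(\Q_p)$. The field $\Q_p(\sqrt d)$ has residue field $\F_p$, so $P$ and
$\sigma(P)=w_D(P)$ have the same reduction. This reduction is a point of $Z(\F_p)$, and it
lifts to $Z(\Z_p)$ because $Z$ is \'etale. Thus $p\in\mathcal P$.
\end{proof}

\subsection{Proof of Theorem \ref{ANALYTIC}}
a) A prime $p\nmid N$ lies in $\mathcal P$ iff a Frobenius element at $p$ fixes a point of
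the finite set $Z(\overline\Q)$. So $\delta_D$ exists by the Chebotarev Density Theorem.
Complex conjugation fixes no point of $Z(\overline\Q)$, by Theorem \ref{SHIMURA}b), so
$\delta_D<1$. For admissible $\ell$, Lemmas \ref{POINT} and \ref{EMBED} give
$Y_{-\ell}(\Q_\ell)\ne\varnothing$. By Lemma \ref{LARGE}, $\mathcal P$ then contains every
admissible $\ell\nmid N$, and these primes have density $2^{-\omega(D)-1}$.

\smallskip\noindent
b) Let $\mathcal N$ be the set of squarefree positive integers that are prime to $N$ and have
all their prime factors in $\mathcal P$. The allowed prime factors form a Chebotarev set of
density $\delta_D\in(0,1)$, so by \cite[Th\'eor\`eme~2.8]{Serre},
\[ \mathcal N(x):=\#(\mathcal N\cap[1,x])\asymp x/\log^{1-\delta_D}x. \]
If $Y_d$ has points everywhere locally, then by Lemma \ref{LARGE}, $|d|$ is a divisor of $N$
times an element of $\mathcal N$. This gives the upper bound.

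For the lower bound, choose a representative in $\mathcal N$ for each residue class modulo
$N$ that meets $\mathcal N$, and let $M$ be the largest of these. Given $n\in\mathcal N$ with
representative $m$, put $n'=mn/\gcd(m,n)^2\in\mathcal N$. Since $mn\equiv m^2\pmod N$ and
$8\mid N$, the integer $n'$ is a square in $\Q_p$ for all $p\mid N$. It is also a square in
$\R$. Over these fields $Y_{-\ell_0n'}$ is isomorphic to $Y_{-\ell_0}$, so it has points by
Step 1 of $\S$\ref{MAINPROOF}. It has points over every other $\Q_p$ by Lemma \ref{LARGE}.
The pair $(m,n')$ determines $n$, and $n'\le Mn$. With Step 2 of $\S$\ref{MAINPROOF} we get
$\DD_D(x)\ge N^{-1}\mathcal N\bigl(x/(\ell_0M)\bigr)-\#T$. \qed

\begin{remark}
For odd $D$, the arXiv version of \cite[Thm.~8b)]{CS} states an upper bound with
$2^{-\omega(D)-2}+(2h_D)^{-1}$ in place of $\delta_D$, where $h_D$ is the class number of
$\Q(\sqrt{-D})$. This conflicts with Theorem \ref{ANALYTIC} when $h_D>2^{\omega(D)+1}$. The
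cause is that the list of possible prime divisors of $d$ used there omits the admissible
primes $\ell\equiv7\pmod8$, which \cite[Thm.~4.1]{Stankewicz} does allow. Theorem \ref{MAIN}
is not affected.
\end{remark}

\section{Final Remarks}
\noindent
Step 1 of $\S$\ref{MAINPROOF} makes no assumption on the genus. Since every $Y_d$ maps to
$X^D/w_D$ over $\Q$, it reproves that $X^D/w_D$ has points everywhere locally for all $D$
(\cite[Main Theorem~2]{Clark03}, \cite[Thm.~3.1]{RSY}). That result is one of the inputs of
\cite{CS}, and both of the cited proofs use a trace formula and $p$-adic uniformization.

We never had to identify the set $S$. Morita's theorem that $X^D$ has good reduction away from
$D$ \cite{Morita} shows that one may take $S$ to consist of the primes that divide $2D$ or are
at most $4g^2$. The curves $Y_{-\ell}$ with $\ell\in\mathcal L$ are then exactly the prime
twists in the family $\eta_D$ of \cite[$\S$2.3]{CS}. As in \cite{CS}, the argument does not
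identify the finitely many $\ell\in\mathcal L$ for which $Y_{-\ell}$ has a rational point.

\end{document}
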